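\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\FT{{\rm FT}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\bf\Large Probability Bounds for Wilsonian Naturalness}
\end{center}

\noindent
{\it Abstract:}
The Wilsonian Naturalness conjecture holds that a large accidental finetuning in the matching of effective theories is improbable. We prove a quantitative form of this statement at every finite order of the loop and heavy-mass expansions. For independently distributed parameters, the finetuning of a low-energy coupling exceeds $\Delta$ with probability at most $20d(2K+1)/(\Delta-2d)$. Here $d$ is fixed by the order of the calculation, and $K$ is the average finetuning of the prior density itself. At given $d$ and $K$ the bound is independent of the field content, the mass hierarchy and the number of parameters. For $K\geq1$ it is optimal up to a numerical factor. Companion bounds hold for arbitrarily correlated parameters. We apply the results to the Standard Model, heavy singlets, supersymmetry and Grand Unified Theories.

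\tableofcontents

\section{Naturalness and the probability of accidents}

A theory with a new particle can usually be saved from experiment by making the particle heavier. The price is a cancellation among its parameters. That price counts against the theory only if such cancellations are rare, and so one would like to know how rare they are and on what assumptions.

Wells~\cite{Wells21} has turned this question into a definite test. One computes the finetuning~\cite{BG} of every matching condition at every mass threshold, with conventions fixed in advance. His Wilsonian Naturalness conjecture asserts that a large accidental value is highly improbable. Its quantitative support is the model $z=x-y$ with independent flat $x$ and $y$, where the probability falls as the inverse of the finetuning~\cite{Wells18}. Later work rests on the same model~\cite{Wells25}. Real matching conditions are nonlinear and can involve hundreds of parameters. The test maximizes over all of them, and their distribution is unknown.

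Other connections between finetuning and probability are known. The inverse finetuning has long been read as an approximate $p$-value~\cite{Casas}. It also appears in Bayesian evidences~\cite{Fichet}, and Fowlie and Herrera~\cite{FH} showed that the finetuning equals a Bayes factor when one parameter with a logarithmic prior is traded for $m_Z$. Halverson, Harvey and Nee~\cite{HHN} extend the measure using Fisher information, and Grimm~\cite{Grimm} studies a counterpart for discrete parameters. None of these bounds the probability of failing the test for a general theory and prior. The dependence on the prior remains the main objection to a probabilistic reading~\cite{Hossenfelder,Profumo}.

In this paper we supply such bounds. Each is controlled by the finetuning of the prior, computed with the same formula that is applied to the theory. A large cancellation can be made likely only by a prior that is comparably finetuned.

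The closest mathematical result we know is Kane's strong anticoncentration lemma~\cite[Lemma 9]{Kane}. For a polynomial $P$ of degree $d$ and independent standard Gaussian vectors $X,Y$, it states that $\Pr(|Y\cdot\nabla P(X)|\geq\Delta|P(X)|)=O(d^2/\Delta)$. We borrow his idea of following $P$ along a periodic motion that preserves the distribution. His motion is a rotation, which is special to Gaussians. Our main new step is to construct a suitable motion for general independent priors. Related tail bounds for condition numbers depend on the dimension~\cite{BCL}, and Kosov~\cite{Kosov} has used the integrated derivatives of a density to control the distribution of a polynomial's value.

We first describe the matching conditions and priors of a theory class. We then state and derive the bounds, and examine how far they can be pushed. The remaining sections apply them to the principal examples of ref.~\cite{Wells21}.

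\section{Matching conditions and priors of a theory class}
\label{sec:setup}

Let the theory above a threshold have real parameters $g_1,\dots,g_n$, with a complex parameter counted as two. One of them is the mass $M$, or $M^2$, of the particle or multiplet to be integrated out. In a mass-independent scheme, a low-energy coupling at the scale $\mu=M$ is a function $F(g)$, which we take not to vanish identically. Its threshold finetuning is
\beq
\FT[F]=\max_j\left|\frac{\partial\ln|F|}{\partial x_j}\right|,\qquad x_j=\ln|g_j| .
\eeq
A value $10^X$ is called level-$X$ finetuning~\cite{Wells21}. Derivatives at fixed $\mu$ are treated in sec.~\ref{sec:scope}.

Only one property of $F$ will be needed.
\begin{quote}
{\bf Degree of a matching condition}: $F$ has degree $d$ if it is a polynomial $P$ of total degree at most $d$, divided by a monomial whose exponents are at most $d$. We write $d_j$ for the degree of $P$ in $g_j$.
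\end{quote}
For a renormalizable high-scale theory, matched through $L$ loops and through order $1/M^p$ with $p\geq0$, every low-energy coupling has degree
\beq
\label{eq:degree}
d=2L+p+2 .
\eeq
To see this, recall that in matching one expands the integrands in all light masses and momenta. The remaining integrals have the single scale $M$. Each term is therefore a monomial in the parameters times a polynomial of degree at most $L$ in $t=\ln(M^2/\mu^2)$, and only $M$ can occur with a negative power.

A connected $L$-loop graph with $E$ legs has $V_3+2V_4=2L+E-2$, where $V_3$ and $V_4$ count cubic and quartic vertices. This number bounds the degree in the dimensionless couplings. The coefficient of an operator with $E$ fields has mass dimension $D\leq4-E$. Hence $P=M^pF$ has degree at most $D+p$ in the dimensionful parameters. Adding the two degrees gives eq.~\ref{eq:degree}, in which the number of fields does not appear. If the high-scale theory has higher-dimensional operators, $d$ changes but stays finite at each order.

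Next we need a distribution over the theories in the class. It may describe an ensemble of vacua or a state of knowledge~\cite{Fowlie26}. Let $\omega$ denote the signs of the $g_j$, together with any hyperparameters on which we choose to condition. Given $\omega$, let $x$ have a density $\rho(x)$ with integrable first derivatives. Brackets denote averages over both $x$ and $\omega$.
\begin{quote}
{\bf Finetuning of a prior}: With $s_j=\partial\ln\rho/\partial x_j$, define
\beq
k_j=\langle|s_j|\rangle,\qquad
K_2=\Big\langle\big(\textstyle\sum_js_j^2\big)^{1/2}\Big\rangle,\qquad
K=\big\langle\max_j|s_j|\big\rangle .
\eeq
In particular $K=\langle\FT[\rho]\rangle$.
\end{quote}

Densities with sharp edges are included as limits of smooth ones, and $k_j$ is then the total variation of $\rho$ along $x_j$. A flat prior on $[0,a]$ has $k_j=2$ for every $a$. A logarithmic prior spanning $W$ e-folds has $k_j=2/W$. Independent Cauchy priors centered at zero have $\rho_j\propto{\rm sech}(x_j-c_j)$, so $K\leq1$ for any widths and any $n$.

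One may also start from an arbitrary distribution of values $a_j$, even a single exactly tuned point, and blur it:
\beq
\label{eq:blur}
g_j=a_je^{\sigma\xi_j}\quad\Longrightarrow\quad K\leq\frac{\sqrt{2\ln 2n}}{\sigma}.
\eeq
Here the $\xi_j$ are independent standard Gaussians and the $a_j$ are included in $\omega$. The inequality is the usual bound on the mean of $\max_j|\xi_j|$.

\section{Threshold finetuning and its probability}
\label{sec:theorem}

The main result of the paper is the following.
\begin{quote}
{\bf Wilsonian Naturalness theorem}: Let $F$ have degree $d$ and let $\Delta>2d$. For parameters with arbitrary correlations,
\begin{align}
\Pr(\FT[F]>\Delta)&\leq\frac{\pi}{2}\,\frac{\sum_jd_jk_j}{\Delta-2d},\label{eq:A}\\
\Pr(\FT[F]>\Delta)&\leq\frac{2\pi d\,K_2}{\Delta-2d}.\label{eq:B}
\end{align}
If the parameters are independent given $\omega$, then also
\beq
\label{eq:C}
\Pr(\FT[F]>\Delta)\leq\frac{20\,d\,(2K+1)}{\Delta-2d}.
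\eeq
When $F$ is a polynomial, each denominator can be replaced by $\Delta-d$.
\end{quote}
The coefficients of $F$ do not enter, so loop factors, group factors and mass hierarchies have no effect. Eq.~\ref{eq:A} is the most useful for a few parameters. Eq.~\ref{eq:C} shows that maximizing over many parameters carries no look-elsewhere penalty beyond what is already contained in $K$.

The derivation begins with one variable.
\begin{quote}
{\bf Lemma}: Let $Q\neq0$ be a complex polynomial of degree at most $N$, and let $\lambda>0$. Each of the following holds outside a set of length at most $\pi N/\lambda$:

(i) $\big|\partial_\theta\ln|Q(e^{i\theta})|\big|\leq\lambda$, for $\theta\in(-\pi,\pi)$;

(ii) $\big|\partial_\tau\ln|Q(\tau)|\big|\leq\lambda$, for real $\tau$;

(iii) $-\lambda\leq\partial_\tau\ln|Q(e^\tau)|\leq N+\lambda$, for real $\tau$.
\end{quote}
Part (i) is a case of Kolmogorov's inequality for conjugate functions of positive measures, and the harmonic-measure method is classical~\cite{Davis}. We give the proof to fix the constant.\footnote{A remark in ref.~\cite{Kane}, given without proof, quotes an optimal growth $d\log d$. A logarithm arises when the contributions of the roots are added in absolute value. The argument here keeps their signs and has none.} We may assume that $Q$ has degree exactly $N\geq1$.

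For (i), write $|Q(e^{i\theta})|={\rm const}\cdot\prod_k|1-a_ke^{i\theta}|$ with $|a_k|\leq1$. A root $z_k$ gives $a_k=1/z_k$ if $|z_k|\geq1$, and $a_k=\bar z_k$ otherwise. The function
\beq
G(z)=\frac12\sum_k\frac{1+a_kz}{1-a_kz}
\eeq
has positive real part in the unit disk. It satisfies $G(0)=N/2$ and $\im G(e^{i\theta})=\partial_\theta\ln|Q(e^{i\theta})|$.

Let $U(w)$ be the bounded harmonic function on the half-strip $\re w>0$, $|\im w|<\lambda$ that equals 1 on the horizontal sides and 0 on the vertical side. The map $\sinh(\pi w/2\lambda)$ takes the half-strip onto the right half-plane, so for real $w>0$
\beq
U(w)=\frac2\pi\arctan\sinh\frac{\pi w}{2\lambda}\leq\frac w\lambda .
\eeq
Set $U=1$ on the rest of the right half-plane. The extension is continuous and at most 1, hence superharmonic. The average of $U\circ G$ over any circle $|z|=r<1$ is therefore at most $U(N/2)\leq N/2\lambda$. Wherever $|\im G(e^{i\theta})|>\lambda$, we have $U(G(re^{i\theta}))=1$ for $r$ near 1. Fatou's lemma gives (i).

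For (ii), let $\tau_k$ be the roots of $Q$. Apply (i) to $\prod_k(z-e^{i\delta\tau_k})$, with $\theta=\delta\tau$ and threshold $\lambda/\delta$. The exceptional set has length at most $\pi N/\lambda$ in $\tau$. As $\delta\to0$ the $\tau$-derivative tends to $\sum_k\re(\tau-\tau_k)^{-1}$, and Fatou's lemma gives (ii).

For (iii), a root at zero contributes 1 to the derivative. Any other root is $e^{\tau_k}$ with $|\im\tau_k|\leq\pi$, and it contributes
\beq
\re\frac1{\tau-\tau_k}+\frac12+\re h(\tau-\tau_k),\qquad h(z)=\frac12\coth\frac z2-\frac1z .
\eeq
The function $h$ is bounded and analytic for $|\im z|\leq\pi$. At $z=a\pm i\pi$ its real part is $\frac12\tanh\frac a2-a/(a^2+\pi^2)$, which lies in $[-\frac12,\frac12]$. By the maximum principle the same holds inside the strip. The derivative is thus the sum of poles plus a term between $0$ and $N$, and (ii) gives (iii).

We turn to the theorem. Since $\FT[F]\leq\FT[P]+d$, it suffices to treat the polynomial $P$ with denominator $\Delta-d$. The bounds are affine in $k_j$, $K_2$ and $K$, so we may fix $\omega$ and average over it at the end. We absorb the signs into $P$, so that $g_j=e^{x_j}$, and put $u_j=\partial\ln|P|/\partial x_j$.

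\medskip\noindent
{\it Derivation of eq.~\ref{eq:A}.} On almost every line parallel to the $x_j$ axis, part (iii) gives
\beq
\label{eq:slice}
{\rm length}\{x_j:|u_j|>\Delta\}\leq\frac{\pi d_j}{\Delta-d}.
\eeq
The density tends to zero at both ends of such a line, so it never exceeds $\frac12\int|\partial_j\rho|\,dx_j$ there. Multiply this by eq.~\ref{eq:slice}, integrate over the other coordinates, and sum over $j$.

\medskip\noindent
{\it Derivation of eq.~\ref{eq:B}.} Take a direction $\varepsilon\in\{-1,1\}^n$. Along the line $x+\tau\varepsilon$ we have $P=e^{-d\tau}Q(e^\tau)$, with $Q$ of degree at most $2d$. The preceding argument gives
\beq
\Pr(|\varepsilon\cdot u|>\Delta)\leq\frac{\pi d}{\Delta-d}\,\langle|\varepsilon\cdot s|\rangle .
\eeq
Now average over $\varepsilon$. The mean of $|\varepsilon\cdot s|$ is at most $(\sum_js_j^2)^{1/2}$. If $|u_j|>\Delta$ for some $j$, then at least one of the two signs of $\varepsilon_j$ gives $|\varepsilon\cdot u|>\Delta$, whatever the other signs are. The left side therefore averages to at least $\frac12\Pr(\FT[P]>\Delta)$.

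\medskip\noindent
{\it Derivation of eq.~\ref{eq:C}.} Now $\rho=\prod_j\rho_j(x_j)$, and we may assume $0<K<\infty$. We bound each density by a slowly varying part plus a small remainder, and treat the two separately.

{\it Step 1: the steep parts of the prior are small in total.} With $y_+=\max(y,0)$, define
\beq
\gamma_j=\langle(|s_j|-K)_+\rangle=\int(|\rho_j'|-K\rho_j)_+\,dx_j .
\eeq
For $S=\max_j|s_j|$ we have
\beq
(S-K)_+\geq\sum_j(|s_j|-K)_+\,{\bf 1}\big[\,|s_i|\leq K\ \hbox{for all}\ i\neq j\,\big],
\eeq
because at most one term on the right is nonzero. Independence then gives $\langle(S-K)_+\rangle\geq\Pr(S\leq K)\sum_j\gamma_j$. Since $\langle S\rangle=K$, we also have $\langle(S-K)_+\rangle=\langle(K-S)_+\rangle\leq K\Pr(S\leq K)$, and this probability is nonzero. Hence
\beq
\label{eq:gamma}
\sum_j\gamma_j\leq K .
\eeq
This is the threshold argument familiar from prophet inequalities~\cite{SC}.

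{\it Step 2: splitting the probability.} For $y<x$, integrate the derivative of $e^{-K(z-y)}\rho_j(z)$ over $y<z<x$. The result is $e^{-K(x-y)}\rho_j(x)\leq\rho_j(y)+\gamma_j$. The case $y>x$ is symmetric, so
\beq
\rho_j(x)\leq e\,\big(\underline\rho_j(x)+\gamma_j\big),\qquad
\underline\rho_j(x)=\min_{|y-x|\leq1/K}\rho_j(y).
\eeq
Let $A_j$ be the set where $j$ is the first index with $|u_j|>\Delta$. These disjoint sets make up the event $\FT[P]>\Delta$. Apply the last inequality to the factor $\rho_j$ on $A_j$, and use eqs.~\ref{eq:slice} and~\ref{eq:gamma}:
\beq
\label{eq:split}
\Pr(\FT[P]>\Delta)\leq e\,I+\frac{e\pi dK}{\Delta-d},\qquad
I=\sum_j\int_{A_j}\underline\rho_j\prod_{i\neq j}\rho_i\;d^nx .
\eeq

{\it Step 3: a periodic motion that preserves the prior.} Put $r=\tanh(1/2K)$ and $\ell(\theta)=\ln(1+r\cos\theta)$. The range of $\ell$ has length $1/K$. The function $q_j(c)=\min_\theta\rho_j(c+\ell(\theta))$ therefore satisfies
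\beq
\label{eq:q}
\underline\rho_j(x)\leq q_j(x-\ell(\theta))\leq\rho_j(x)\quad\hbox{for all }x,\theta .
\eeq
Let $\tilde\rho_j(x)$ be the average of the middle expression over $\theta$. Then $\tilde\rho_j\leq\rho_j$ and $\int\tilde\rho_j=\int q_j\leq1$.

Choose a path $g_j(\phi)$ independently for each $j$, as follows. With probability $\int q_j$, draw $c_j$ with density proportional to $q_j$, draw a uniform phase $\theta_j$, and set
\beq
g_j(\phi)=e^{c_j}\big(1+r\cos(\theta_j+\phi)\big).
\eeq
Otherwise let $g_j(\phi)$ be constant, with $\ln g_j$ drawn with density proportional to $\rho_j-\tilde\rho_j$. Then $x=\ln g(0)$ has exactly the density $\rho$. The law of the paths is also invariant under shifts of $\phi$.

All moving parameters have the same frequency. Thus $P(g(\phi))=e^{-id\phi}Q(e^{i\phi})$, with $Q$ of degree at most $2d$, however large $n$ is. Almost surely $Q\neq0$. By part (i), $|\partial_\phi\ln|P||$ exceeds $\lambda$ during at most a fraction $d/\lambda$ of each period. Shift invariance turns this fraction into a probability at $\phi=0$:
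\beq
\label{eq:flow}
\Pr(|v\cdot u|>\lambda)\leq\frac d\lambda .
\eeq
Here $v_j=\ell'(\theta_j)$ for a moving parameter and $v_j=0$ for a constant one.

{\it Step 4: the motion detects finetuning.} Define $\alpha\in(0,\pi/4)$ by $\sin\alpha=r/\sqrt2$. For $\theta-\alpha\in[\pi/4,3\pi/4]$ we have $r\sin(\theta-\alpha)\geq\sin\alpha$, which rearranges to
\beq
|\ell'(\theta)|=\frac{r\sin\theta}{1+r\cos\theta}\geq\tan\alpha\geq\frac r{\sqrt2}.
\eeq
This interval and its mirror image cover half of the circle. By eq.~\ref{eq:q}, the probability that $|v_j|\geq r/\sqrt2$, given $x$, is at least $\underline\rho_j/2\rho_j$.

Given $x$, the $v_j$ are independent, and each is symmetric in sign because $\ell$ is even. For $x\in A_j$, flipping the sign of $v_j$ as before yields
\beq
\Pr\big(|v\cdot u|>r\Delta/\sqrt2\;\big|\;x\big)\geq\frac{\underline\rho_j(x_j)}{4\rho_j(x_j)} .
\eeq
Integrate against $\rho$ over the disjoint sets $A_j$ and compare with eq.~\ref{eq:flow}. This gives $I\leq4\sqrt2\,d/(r\Delta)$. Finally $1/r=\coth(1/2K)\leq2K+1$, so eq.~\ref{eq:split} becomes
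\beq
\Pr(\FT[P]>\Delta)\leq e\Big(4\sqrt2+\frac\pi2\Big)\frac{d\,(2K+1)}{\Delta-d}.
\eeq
The prefactor is less than 20, which completes the proof.

\medskip
The theorem also makes precise the distinction between accidental and explained finetuning. Ref.~\cite{Wells21} calls a theory exo-Natural when some principle accounts for its large finetuning. Eq.~\ref{eq:B} says what such a principle has to do.
\begin{quote}
{\bf Price of exo-Naturalness}: A distribution that gives $\FT[F]>\Delta$ a probability of at least one half must have $K_2\geq(\Delta-2d)/4\pi d$.
\end{quote}
An exact relation imposed by a symmetry is the limit $K_2=\infty$. Focusing by renormalization group flow, or a peak in a landscape, can do the job only if it produces this much steepness in the distribution at the threshold.

\section{Sharpness and scope of the test}
\label{sec:scope}

The form of the bounds cannot be improved. Take $F=(1-g)^d$ with $g=e^x$ and $\rho=\frac K2e^{-K|x|}$. Then $k_1=K_2=K$ and $\FT[F]=d/|1-e^{-x}|$, so
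\beq
\Pr(\FT[F]>\Delta)=\frac{dK}{\Delta}+O(\Delta^{-2}).
\eeq
Eq.~\ref{eq:A} is therefore optimal to within a factor $\pi/2$, and eq.~\ref{eq:B} to within $2\pi$. For $K\geq1$, eq.~\ref{eq:C} is optimal to within a factor 60.

Nor can $K$ be replaced by the smaller quantity $\max_jk_j$. Take $F=g_1+\dots+g_n-1$ with independent positive parameters and
\beq
\rho_j(x)=\frac1n\cdot\frac n2e^{-n|x|}+\Big(1-\frac1n\Big)\frac12e^{-|x+a|}.
\eeq
Every $k_j$ is below 2. With probability at least $e^{-1}(1-e^{-1})>0.23$, exactly one $x_j$ is drawn from the first term and has $|x_j|<1/n$. As $a\to\infty$ the other parameters tend to zero, and then $\FT[F]>n/2$.

Eq.~\ref{eq:C} does tolerate limited correlations. Suppose the parameters fall into $\chi$ classes, and the members of each class are independent once the other classes are fixed. Apply the theorem to one class at a time, with the others included in $\omega$. Eq.~\ref{eq:C} then holds with an extra factor $\chi$.

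Ref.~\cite{Wells21} also differentiates at fixed $\mu$, with $M/2<\mu<2M$. To cover this, draw $t=\ln(M^2/\mu^2)$ uniformly from $[-\ln4,\ln4]$, independently of the parameters. The theorem applies at each fixed $t$. Holding $\mu$ fixed instead changes only the entry for $M$, by at most $2|\partial_t\ln|F||$. Since $F$ has degree at most $L$ in $t$, part (ii) of the Lemma shows that this exceeds $\lambda$ with probability at most $2\pi L/(\lambda\ln16)\leq2.3L/\lambda$. Optimizing over $\lambda$, a bound $C/(\Delta-2d)$ becomes
\beq
\label{eq:window}
\Pr(\FT>\Delta)\leq\frac{\big(\sqrt C+\sqrt{2.3L}\big)^2}{\Delta-2d}.
\eeq
The window matters for fixed-$\mu$ derivatives. For $F=m^2+cM^2t$ at exactly $t=0$, the $M^2$ entry is $|cM^2/m^2|$. A smooth prior with $m^2\ll cM^2$ makes this as large as one wishes.

Finally, we care about theories that agree with data. Conditioning on an event $\cal D$ weakens any of the bounds by at most $1/\Pr({\cal D})$. The measured weak scale costs nothing if the prior has no preferred overall scale. To see this, multiply each parameter of mass dimension $D$ by $e^{Dy/2}$, with $y$ uniform on $[-Y,Y]$. The finetuning is unchanged, while the Higgs mass parameter $m^2$ is multiplied by $e^y$. At given $g$, the probability that $\ln|m^2|$ lies in an interval $J$ is at most $|J|/2Y$, with equality for large $Y$. By dominated convergence, conditioning on $J$ does not affect dimensionless quantities as $Y\to\infty$. Dimensionless information, such as a collider limit on $M^2/|m^2|$, does cost the factor $1/\Pr({\cal D})$.

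\section{The Standard Model and the number of tests}

In the examples we write $k=\max_jk_j$. The leading matching condition at the top threshold is~\cite{Wells21}
\beq
F=m_h^2+\frac{3m_t^4}{4\pi^2v^2}.
\eeq
In the parameters $m_h^2$, $m_t^2$ and $v^2$ it has $d=2$ and $\sum_jd_j=4$. Eq.~\ref{eq:A} gives $2\pi k/(\Delta-4)$. For flat priors, the chance of exceeding level 3 at this threshold is below $1.3\%$.

The full test inspects many couplings at many thresholds. Its failure probability is at most the sum of the individual bounds, each computed with the distribution induced at that threshold. No independence between thresholds is needed.

This growth with the number $R$ of matching conditions is real. For $x-y$ with flat priors on $[0,1]$, the finetuning $\max(x,y)/|x-y|$ exceeds $\Delta$ with probability $1/\Delta$. Hence $R$ independent copies fail with probability $1-(1-1/\Delta)^R$. For scale, the Standard Model has 2499 baryon-number-conserving coefficients at dimension six~\cite{Alonso}. That many independent cancellations would exceed level 3 somewhere with probability $92\%$, and level 4 with probability $22\%$. No fixed level can therefore serve for all theories. To keep a given guarantee, the tolerated level must rise by $\log_{10}R$.

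\section{Adding many heavy singlets}

For one singlet with portal coupling $\eta$, the one-loop matching of the Higgs mass parameter is $F=m^2-c\,\eta M^2$, where $c$ is a loop factor. Eq.~\ref{eq:A} gives
\beq
\Pr(\FT>\Delta)\leq\frac{3\pi k}{2(\Delta-2)} .
\eeq
This is below $1\%$ at level 3 for flat priors of any ranges.

A proliferation of heavy states is a premise of the extrinsic hierarchy problem~\cite{Wells25}. One might hope that with enough couplings an accident becomes likely. Consider a multiplet of any number of singlets, with arbitrary portal and quartic couplings, matched at two loops and leading power. Eq.~\ref{eq:degree} gives $d=6$. The sum in eq.~\ref{eq:A} grows without limit as singlets are added. For independent priors with $K\leq1$, however, eq.~\ref{eq:C} gives
\beq
\Pr(\FT>\Delta)\leq\frac{360}{\Delta-6}
\eeq
for every number of singlets. Exceeding level 6 has probability below $4\times10^{-4}$, or below $5\times10^{-4}$ with the scale variation of eq.~\ref{eq:window}. The level-6 cut of ref.~\cite{Wells21}, applied to the Higgs mass, is thus better than a $3\sigma$ criterion for this whole family.

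Even a prior built to favor the cancellation does little better. Start from an exactly tuned point with a million parameters and blur it as in eq.~\ref{eq:blur}, with $\sigma=0.1$. Then $K<54$, and the probability of exceeding level 6 is below $1.4\%$.

\section{Supersymmetry}

The Higgs doublets of the minimal supersymmetric model can mix strongly, so we do not expand in the mixing. At tree level $m^2$ is the eigenvalue of smaller modulus of
\beq
{\cal M}^2=\begin{pmatrix}|\mu_H|^2+m_{H_u}^2&-b\\-b^*&|\mu_H|^2+m_{H_d}^2\end{pmatrix},
\eeq
where $\mu_H$ is the higgsino mass. With $T={\rm tr}\,{\cal M}^2$ and $Z=(m_{H_u}^2-m_{H_d}^2)^2+4|b|^2$,
\beq
|m^2|=\frac{2\,|\det{\cal M}^2|}{|T|+\sqrt Z}.
\eeq
The logarithmic derivative of a sum of positive terms is a weighted mean of their logarithmic derivatives. Therefore
\beq
\FT[m^2]\leq\FT[\det{\cal M}^2]+\max\big(\FT[T],\tfrac12\FT[Z]\big).
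\eeq
So $\FT[m^2]>\Delta$ requires $\FT[\det{\cal M}^2]>\Delta/2$, or $\FT[T]>\Delta/2$, or $\FT[Z]>\Delta$.

Take the parameters to be $m_{H_u}^2$, $m_{H_d}^2$, $|\mu_H|^2$ and $|b|$. The three polynomials have $\sum_jd_j=6$, $3$ and $6$, and eq.~\ref{eq:A} gives
\beq
\Pr(\FT[m^2]>\Delta)\leq\frac{12\pi k}{\Delta-4},
\eeq
with arbitrary correlations allowed. For logarithmic priors spanning two decades in each parameter, this is below $1.7\%$ at level 3 and $0.17\%$ at level 4.

We can also treat finetuning with respect to inputs at a distant scale, on which ref.~\cite{Wells21} takes no position. Fix the two scales and the dimensionless couplings. At every loop order the renormalization group equations are polynomial and homogeneous in the dimensionful parameters. The entries of ${\cal M}^2$ are then polynomials of mass dimension two in the dimensionful inputs, with all running resummed. The three polynomials above have degrees at most 4, 2 and 4. For independent inputs, eq.~\ref{eq:C} gives
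\beq
\Pr(\FT[m^2]>\Delta)\leq\frac{320\,(2K+1)}{\Delta-8}.
\eeq
This holds for any input scale, any flavor structure and any number of soft terms.

\section{Grand Unified Theories}

In minimal supersymmetric $SU(5)$ the doublet mass is $\mu_H=\mu_5-3\lambda v_\Sigma$, and doublet-triplet splitting requires level-13 finetuning~\cite{Wells21}. For real parameters, eq.~\ref{eq:A} gives
\beq
\Pr(\FT[\mu_H]>10^{13})<5\times10^{-13}\,k
\eeq
for every joint distribution of $\mu_5$, $\lambda$ and $v_\Sigma$. To give the splitting even odds one needs $k>10^{12}$. Someone who doubts flat priors must therefore still either accept that the splitting is improbable or adopt a prior with structure at one part in $10^{12}$. Such a prior amounts to a relation among the parameters, which is what a solution to the splitting problem is meant to provide.

\section{Conclusions}

We have proved the probability statement in the Wilsonian Naturalness conjecture for matching at any finite order. The $1/\Delta$ law of the two-parameter model persists as an upper bound for nonlinear matching conditions and correlated priors. Its coefficient is set by the degree of the matching and the finetuning of the prior. For independent priors the number of parameters enters only through $K$. The number of low-energy couplings tested does matter, and the tolerated level must allow for it.

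The result has limits. It does not cover general nonperturbative matching, and some restriction of this kind is necessary. The function $e^{-8\pi^2/g^2}$ has a large sensitivity without any cancellation, a point made by Anderson and Casta\~no~\cite{AC}. For priors with sharp edges $K$ grows with $n$, and eq.~\ref{eq:A} is then the better bound. We do not know whether eq.~\ref{eq:C} extends to arbitrary correlations.

The conjecture also forecasts that the successor of the Standard Model will be Wilsonian Natural. Only experiment can decide that. The theorem shows that a high-level finetuning in its perturbative matching would be either a rare event, with the bounds given here, or a sign of comparably sharp structure in the distribution of its parameters.

\end{document}
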